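\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A.1}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title[Slowly decaying potentials: a short proof]
{WKB asymptotics for Schr\"odinger operators with slowly decaying
potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Christ and Kiselev on absolutely
continuous spectrum and almost everywhere WKB asymptotics for
one-dimensional Schr\"odinger operators with slowly decaying potentials.
The free case, the periodic case and the general criterion are all covered,
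and the power weight in the hypothesis is relaxed to a logarithm. The
relation $k<n$ is written as an inner product in a Hilbert space. This turns
the whole perturbation series into the geometric series of a single
Hilbert--Schmidt matrix. No multilinear estimates, maximal functions,
variation norms or interpolation are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the operator
\[
H_{U+V}=-\frac{d^2}{dx^2}+U(x)+V(x)
\]
on $L^2(0,\infty)$, with any self-adjoint boundary condition at $0$. The
potentials are real, $U$ is bounded, and $V$ is locally integrable on
$[0,\infty)$ and small at infinity. The question is how slowly $V$ may decay
if the solutions of
\begin{equation}\label{eq}
-u''+(U+V)u=\lambda u
\end{equation}
are to resemble the unperturbed ones for almost every $\lambda$, so that the
absolutely continuous spectrum of $H_U$ survives.

Let us recall what is known for $U=0$ and $V=O(x^{-r})$. The case $r>1$ is
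classical. For $r=\frac12$ the spectrum may be purely singular, by work of
Kotani and Ushiroya \cite{KU}. Kiselev showed that the absolutely continuous
spectrum persists for $r>\frac34$ \cite{K96} and then for $r>\frac23$
\cite{K98}. The full range $r>\frac12$ was reached by Christ and Kiselev
\cite{CK98} and, independently, by Remling \cite{R}. The hypothesis in
\cite{CK98} is
\begin{equation}\label{power}
(1+x)^{\epsilon}V\in L^p\quad\text{for some }\epsilon>0,\ 1\le p\le2,
\end{equation}
and general backgrounds $U$ are allowed there. Christ and Kiselev later
simplified their multilinear analysis and treated all $V\in L^p$ with $p<2$
\cite{CK01a,CK01b}; see \cite{LW} for a recent use of that method. Deift and
Killip \cite{DK} found a very short proof, by a trace formula, that the
absolutely continuous spectrum persists for $V\in L^2$. It does not give the
asymptotics of solutions. In fact, for the closely related Dirac system,
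Denisov \cite{D} has shown that such asymptotics can fail at every energy
for a potential in $L^2$.

The purpose of this paper is to give a simpler proof of the main results of
\cite{CK98}, asymptotics included. We assume only that
\begin{equation}\label{log}
\log(2+x)\,V(x)\in L^1(0,\infty)+L^2(0,\infty).
\end{equation}
This follows from \eqref{power}, because $L^p\subset L^1+L^2$ for
$1\le p\le 2$.

Let $\rho_{\ac}$ be the absolutely continuous part of the spectral measure
of $H_{U+V}$. A set $S$ \emph{lies in an essential support} of $\rho_{\ac}$
if $\rho_{\ac}(X)>0$ for each $X\subset S$ of positive Lebesgue measure. It
\emph{is} an essential support if also $\rho_{\ac}(\R\setminus S)=0$.

\begin{theorem}\label{free}
Let $U=0$ and let $V$ satisfy \eqref{log}. Then $(0,\infty)$ is an essential
support of $\rho_{\ac}$. For almost every $\lambda>0$, equation \eqref{eq}
has a basis of solutions $\psi,\overline\psi$ with
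\[
\psi(x)=\exp\Bigl(i\sqrt\lambda\,x-\frac{i}{2\sqrt\lambda}\int_0^xV(t)\,dt
\Bigr)(1+o(1)),\qquad x\to\infty .
\]
\end{theorem}

\begin{corollary}
These conclusions hold whenever $|V(x)|\le C(1+x)^{-r}$ with $r>\frac12$.
\end{corollary}

For general $U$, let $\theta(x,\lambda)$ be a solution of
$-\theta''+U\theta=\lambda\theta$ which is linearly independent of
$\overline\theta$. Then
$\omega(\lambda)=\operatorname{Im}(\theta\overline\theta{}')$ is nonzero and
independent of $x$. Define the WKB phase and the WKB approximation by
\[
h(x,\lambda)=\frac1{2\omega(\lambda)}\int_0^xV(t)|\theta(t,\lambda)|^2\,dt,
\qquad \eta(x,\lambda)=\theta(x,\lambda)e^{ih(x,\lambda)} .
\]

\begin{theorem}\label{periodic}
Let $U$ be continuous and periodic, with band spectrum $S$ and Bloch
functions $\theta$, and let $V$ satisfy \eqref{log}. Then $S$ is an
essential support of $\rho_{\ac}$. For almost every $\lambda\in S$, equation
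\eqref{eq} has a basis of solutions $\psi,\overline\psi$ with
\begin{equation}\label{wkb}
\psi(x)=\eta(x,\lambda)(1+o(1)),\qquad x\to\infty .
\end{equation}
\end{theorem}

As in \cite{CK98}, these two theorems are deduced from a general criterion.

\begin{theorem}\label{general}
Let $U$ be bounded and let $V$ satisfy \eqref{log}. Let $S\subset\R$ be
measurable, and let $\theta(x,\lambda)$, $\lambda\in S$, be solutions as
above, measurable and bounded on $(0,\infty)\times S$. Suppose that the
operator
\[
Kf(\lambda)=\int_0^\infty\eta(x,\lambda)^2f(x)\,dx
\]
obeys $\|Kf\|_{L^2(S)}\le C\|f\|_2$ for all compactly supported $f\in L^2$.
Then $S$ lies in an essential support of $\rho_{\ac}$. For almost every
$\lambda\in S$, equation \eqref{eq} has a basis of solutions
$\psi,\overline\psi$ satisfying \eqref{wkb}.
\end{theorem}

The idea of the proof is as follows. The problem reduces to the convergence
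of a product of matrices $I+B_k(\lambda)$. Expanding the product gives sums
of terms $B_{k_1}\cdots B_{k_r}$ over $k_1>\dots>k_r$, and the difficulty
lies in this ordering. We choose vectors such that
$\langle\alpha_n,\beta_k\rangle$ is $1$ for $k<n$ and $0$ otherwise. The
ordered sum of degree $r$ is then a matrix element of the $r$th power of
\[
M=\sum_k(\beta_k\alpha_k^*)\otimes B_k .
\]
The entries of $M$ are \emph{linear} in the $B_k$, so the $L^2$ bound for
$K$, applied entry by entry, controls $M$. The only nonlinear estimate left
is that $\|(I-M)^{-1}\|\le2$ when $\|M\|\le\frac12$.

\begin{remarks}
1. The shortest earlier arguments known to us have two stages. First, an
$L^p$--$L^{p'}$ bound and a dyadic structure adapted to $V$ give a maximal or
variational estimate for the linear integral. Then this estimate is carried
over to the differential equation. That is done by induction on the degree
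of multilinearity in \cite{CK01a,CK01b}, and by Lyons' theory of equations
driven by paths of finite $r$-variation \cite{L} in the appendices of
Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. Here both stages are
replaced by the three short proofs in Sections 3 and 4. We do not recover
the multilinear and variational inequalities of those papers, which have
other uses.

2. The logarithm in \eqref{log} is that of the Menshov--Rademacher theorem
on orthogonal series \cite{M,Ra}. Lemma \ref{fact} is the binary
decomposition from the classical proof of that theorem, written with
vectors. The link between that theorem and the triangular matrix is also
well known \cite{KP,B}. The result closest to our Theorem \ref{prod} is due
to Lyons and Yang \cite{LY}, who showed that under the same logarithmic
condition the partial sums of an orthogonal series form a geometric rough
path. Menshov--Rademacher estimates were applied to scattering theory in
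\cite{DM}. What we believe to be new is the use of the factorization to
solve the equation in one step (Lemma \ref{key}).

3. The passage to $M$ is analogous to the Birman--Schwinger principle.
Suragan \cite{S} has recently avoided multilinear expansions in the
nonlinear Hausdorff--Young inequality by a different Hilbert space device,
which encodes the M\"obius evolution of the reflection coefficient. Our
vectors encode only the order of the integers.
\end{remarks}

Section 2 reduces \eqref{eq} to a recursion. Section 3 contains the
factorization and a convergence test for recursions, and Section 4 verifies
this test almost everywhere. The three theorems are proved in Section 5. The
Appendix, which is not needed for them, treats locally singular potentials
and $L^p$ potentials. Apart from textbook facts, including Floquet theory
and Weyl's theorem on the essential spectrum, the only result quoted without
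proof is Lemma \ref{stolz}. It plays no part in the proof of the
asymptotics.

\section{Bounded eigenfunctions and reduction to a recursion}

The spectral conclusions come from the following standard result of Stolz
\cite{St}; see also \cite{Si}.

\begin{lemma}\label{stolz}
Let $W$ be real, with $\sup_{x\ge0}\int_x^{x+1}|W|<\infty$. If all solutions
of $-u''+Wu=\lambda u$ are bounded for almost every $\lambda\in S$, then $S$
lies in an essential support of the absolutely continuous part of the
spectral measure of $H_W$.
\end{lemma}

Fix $\lambda$ such that $\theta(\cdot,\lambda)$ is bounded. We begin with
the usual variation of parameters, as in \cite{K98,CK98}. Write
$(u,u')=a\,(\theta,\theta')+b\,(\overline\theta,\overline\theta{}')$. Since
$\theta\overline\theta{}'-\theta'\overline\theta=2i\omega$, equation
\eqref{eq} is equivalent to
\[
a'=\frac{iV}{2\omega}\bigl(|\theta|^2a+\overline\theta{}^2b\bigr),\qquad
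b'=-\frac{iV}{2\omega}\bigl(\theta^2a+|\theta|^2b\bigr).
\]
For $y=(y^{(1)},y^{(2)})=(e^{-ih}a,e^{ih}b)$ this reads
\begin{equation}\label{system}
y'=VGy,\qquad
G=\frac{i}{2\omega}
\begin{pmatrix}0&\overline\eta{}^2\\-\eta^2&0\end{pmatrix},
\qquad u=\eta\,y^{(1)}+\overline\eta\,y^{(2)} .
\end{equation}
Let $I+B_k$ be the matrix that takes $y(k)$ to $y(k+1)$. Thus $y_k=y(k)$
solves
\begin{equation}\label{rec}
y_{k+1}-y_k=B_ky_k,\qquad k\ge1 .
\end{equation}
Throughout the paper we write $v_k=\int_k^{k+1}|V|$.

\begin{lemma}\label{reduce}
Suppose that $v_k\to0$. Then
\begin{equation}\label{picard}
\Bigl\|B_k-\int_k^{k+1}VG\,dx\Bigr\|\le C(\lambda)\,v_k^2 .
\end{equation}
If in addition every solution of \eqref{rec} converges, then all solutions
of \eqref{eq} are bounded, and there is a basis $\psi,\overline\psi$
satisfying \eqref{wkb}.
\end{lemma}

\begin{proof}
Let $\gamma=\sup_x\|G\|$. On $[k,k+1]$, the $j$th term of the Picard series
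for \eqref{system} has norm at most $(\gamma v_k)^j/j!$. This gives
\eqref{picard}, and also $|y(x)-y(k)|\le(e^{\gamma v_k}-1)|y(k)|$ on that
interval. Hence, if all solutions of \eqref{rec} converge, then a
fundamental matrix of \eqref{system} has a limit as $x\to\infty$. In
particular every $u$ is bounded. The limit is invertible, since
$\operatorname{tr}G=0$ makes the determinant constant. So some solution $y$
tends to $(1,0)$, and the corresponding $u=\psi$ satisfies \eqref{wkb}. The
vector corresponding to $\overline\psi$ tends to $(0,1)$, so $\psi$ and
$\overline\psi$ are independent.
\end{proof}

\section{Factorization of the triangular matrix}

Let $\ell^2$ be the space of square summable sequences on a countable index
set, with norm $|\cdot|$ and standard basis $(e_J)$. By a
\emph{factorization} we mean two sequences of real vectors
$\alpha_n,\beta_n\in\ell^2$, $n\ge1$, such that
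\begin{equation}\label{tri}
|\alpha_n|\le1,\qquad
\langle\alpha_n,\beta_k\rangle=
\begin{cases}1,&k<n,\\0,&k\ge n.\end{cases}
\end{equation}

\begin{lemma}\label{fact}
There is a factorization with $|\beta_k|\le3\log_2(2k)$.
\end{lemma}

\begin{proof}
For each $r\ge1$, bisect the block $D_r=\{2^{r-1},\dots,2^r-1\}$ repeatedly,
down to single points. The index set consists of all the intervals $J$ so
obtained, the blocks included. Put $w_J=r$ if $J=D_r$, and $w_J=\sqrt r$ if
$J\subsetneq D_r$.

If $n\in D_r$, the binary expansion of $n-2^{r-1}$ gives a partition $P_n$
of $\{1,\dots,n-1\}$ into $D_1,\dots,D_{r-1}$ and at most $r-1$ intervals
$J\subsetneq D_r$. Set
\[
\alpha_n=\frac12\sum_{J\in P_n}w_J^{-1}e_J,\qquad
\beta_k=2\sum_{J\ni k}w_Je_J .
\]
Then $\langle\alpha_n,\beta_k\rangle$ counts the members of $P_n$ that
contain $k$, so it has the required value. Also
$4|\alpha_n|^2\le\sum_{s\ge1} s^{-2}+1<4$. Finally, a point $k\in D_r$ lies
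in exactly $r-1$ intervals $J\subsetneq D_r$. Hence
$|\beta_k|^2=4(r^2+(r-1)r)\le 9r^2$, and $r\le\log_2(2k)$.
\end{proof}

Fix any factorization, and let $B_k$ be arbitrary $d\times d$ matrices. Let
$\alpha_n^*:\ell^2\otimes\C^d\to\C^d$ be the map
$\beta\otimes y\mapsto\langle\alpha_n,\beta\rangle y$. Its norm is at most
$1$. Define operators on $\ell^2\otimes\C^d$ by
\begin{equation}\label{M}
M_Nz=\sum_{k<N}\beta_k\otimes B_k\alpha_k^*z .
\end{equation}
In coordinates, $M_N$ is the block matrix whose $(J,J')$ block is
\begin{equation}\label{block}
\sum_{k<N}\beta_k(J)\,\alpha_k(J')\,B_k .
\end{equation}
The next lemma is the main step of the paper.

\begin{lemma}\label{key}
If some subsequence of $(M_N)$ converges in operator norm, then every
solution of \eqref{rec} converges.
\end{lemma}

\begin{proof}
Let $2\le m<N$, put $M=M_N-M_m$, and suppose that
$\|M\|\le\delta\le\frac12$. Given a solution $(y_k)$, form the vector
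\[
z=\beta_1\otimes y_m+\sum_{m\le k<N}\beta_k\otimes(y_{k+1}-y_k).
\]
By \eqref{tri} and telescoping, $\alpha_n^*z=y_n$ for $m\le n\le N$.
Therefore, by \eqref{rec},
\[
Mz=\sum_{m\le k<N}\beta_k\otimes B_ky_k=z-\beta_1\otimes y_m .
\]
It follows that $|z|\le2|\beta_1||y_m|$, and then that
\begin{equation}\label{osc}
|y_n-y_m|=|\alpha_n^*Mz|\le2\delta\,|\beta_1||y_m|,\qquad m\le n\le N .
\end{equation}
For any $\delta\in(0,\frac12]$, take $m$ far enough along the convergent
subsequence, and let $N\to\infty$ along it. Then \eqref{osc} holds for all
$n\ge m$. The case $\delta=\frac12$ shows that $(y_n)$ is bounded. Letting
$\delta\to0$ now shows that it is a Cauchy sequence.
\end{proof}

\begin{remark}
In the notation of the proof, \eqref{tri} gives
\[
\alpha_n^*M^r(\beta_1\otimes y)=
\sum_{n>k_1>\dots>k_r\ge m}B_{k_1}\cdots B_{k_r}y .
\]
The degree $r$ enters only as a power, and the endpoint $n$ only through the
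contraction $\alpha_n^*$. This is why neither a multilinear nor a maximal
estimate is needed, and why a subsequence is enough.
\end{remark}

\section{Almost everywhere convergence of matrix products}

We now let the matrices depend on $\lambda\in S$. The Hilbert--Schmidt norm,
which dominates the operator norm, is denoted by $\|\cdot\|_{\HS}$.

\begin{theorem}\label{prod}
Let $A_k(\lambda)$ and $B_k(\lambda)$ be $d\times d$ matrices, with $A_k$
measurable, and let $\sigma_k\ge0$. Suppose that
\begin{equation}\label{bessel}
\int_S\Bigl\|\sum_kc_kA_k(\lambda)\Bigr\|_{\HS}^2d\lambda
\le\sum_kc_k^2\sigma_k^2
\end{equation}
for all finitely supported real sequences $(c_k)$. Suppose also that, for
some factorization,
\begin{equation}\label{sums}
\sum_k|\beta_k|^2\sigma_k^2<\infty,\qquad
\sum_k|\beta_k|\,\|B_k(\lambda)-A_k(\lambda)\|<\infty\quad(\lambda\in S).
\end{equation}
Then for almost every $\lambda\in S$ all solutions of \eqref{rec} converge.
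\end{theorem}

\begin{proof}
Define $L_N(\lambda)$ by \eqref{M} with $A_k(\lambda)$ in place of $B_k$.
In view of \eqref{block}, we may apply \eqref{bessel} to each block of
$L_N-L_m$, with $c_k=\beta_k(J)\alpha_k(J')$ for $m\le k<N$. Summing over
$J$ and $J'$ gives
\[
\int_S\|L_N-L_m\|_{\HS}^2\,d\lambda
\le\sum_{m\le k<N}|\beta_k|^2|\alpha_k|^2\sigma_k^2 .
\]
So $(L_N)$ is a Cauchy sequence in $L^2(S;\HS)$, and some subsequence
converges in Hilbert--Schmidt norm for almost every $\lambda$. By the second
condition in \eqref{sums}, $M_N-L_N$ is the partial sum of an absolutely
convergent series of operators. Hence Lemma \ref{key} applies for almost
every $\lambda$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{general}]
The set $S$ is a countable union of sets on which $1/\omega$ is bounded, so
we may assume that $1/\omega$ is bounded on $S$. Write $V=V_1+V_2$, with
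$V_j$ real and $\log(2+x)V_j\in L^j$. By the Cauchy--Schwarz inequality, the
sequence $v_k\log(2+k)$ belongs to $\ell^1+\ell^2=\ell^2$. Let $B_k$ be as
in Section 2, and put
\[
A_k(\lambda)=\int_k^{k+1}V_2(x)G(x,\lambda)\,dx .
\]
For real $c_k$ the function $f=\sum_kc_kV_2\chi_{[k,k+1)}$ is real, and
\[
\sum_kc_kA_k=\frac{i}{2\omega}
\begin{pmatrix}0&\overline{Kf}\\-Kf&0\end{pmatrix}.
\]
Thus the hypothesis on $K$ gives \eqref{bessel} with
$\sigma_k^2=C\int_k^{k+1}V_2^2$. By \eqref{picard},
\[
\|B_k-A_k\|\le C(\lambda)\Bigl(v_k^2+\int_k^{k+1}|V_1|\Bigr).
\]
For the factorization of Lemma \ref{fact}, both series in \eqref{sums}
therefore converge. Theorem \ref{prod} and Lemma \ref{reduce} give the
asymptotics and the boundedness of all solutions for almost every
$\lambda\in S$. Lemma \ref{stolz} gives the statement about $\rho_{\ac}$.
\end{proof}

For Theorems \ref{free} and \ref{periodic} we must check the bound on $K$.
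We use the following facts from Floquet theory \cite{E}. Apart from a
countable set, each point of the band spectrum has a neighborhood on which
the quasimomentum $\xi$ is a smooth coordinate and the Bloch function can be
taken in the form
\[
\theta=e^{i\xi x}g(x,\xi).
\]
Here $g$ is periodic in $x$, the function $g$ and all its $\xi$-derivatives
are continuous in $(x,\xi)$, and $\omega$ is smooth and nonzero. Call such
points \emph{regular}. For $U=0$ every $\lambda>0$ is regular, with
$\xi=\sqrt\lambda$, $g=1$ and $\omega=-\sqrt\lambda$. The choice of Bloch
function does not matter: replacing $\theta$ by $c\theta$ or
$\overline\theta$ replaces $\eta$ by $c\eta$ or $\overline\eta$.

The next lemma is proved by the integration by parts used in
\cite{K98,CK98}.

\begin{lemma}\label{L2}
Let $U$ be continuous and periodic, and let $\sum v_k^2<\infty$. Every
regular point has a neighborhood $\Omega$ such that $\theta$ is bounded on
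$(0,\infty)\times\Omega$ and, for compactly supported integrable $f$,
\begin{equation}\label{amalgam}
\|Kf\|_{L^2(\Omega)}^2\le C\sum_{k\ge0}\Bigl(\int_k^{k+1}|f|\Bigr)^2 .
\end{equation}
In particular $\|Kf\|_{L^2(\Omega)}^2\le C\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\phi(\xi)\ge0$ be smooth, compactly supported in the coordinate
neighborhood, and equal to $1$ on a smaller neighborhood $\Omega$. On the
support of $\phi$, the function $g$ and each of its $\xi$-derivatives are
bounded uniformly in $x$. We have
\[
\int\phi\,|Kf|^2\,d\xi=\iint Z(x,t)f(x)\overline{f(t)}\,dx\,dt,\qquad
Z(x,t)=\int e^{2i\xi(x-t)}\Phi\,d\xi,
\]
where
\[
\Phi=\phi(\xi)\,g(x,\xi)^2\,\overline{g(t,\xi)}{}^{\,2}
\exp\Bigl(\frac i\omega\int_t^xV(s)|g(s,\xi)|^2\,ds\Bigr).
\]
Put $R=1+|x-t|$. By the Cauchy--Schwarz inequality, the integral of $|V|$
between $t$ and $x$ is $O(R^{1/2})$. The exponent in $\Phi$ is purely
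imaginary, and each of its $\xi$-derivatives is $O(R^{1/2})$. Hence
$\Phi=O(1)$ and $\partial_\xi^3\Phi=O(R^{3/2})$. Integrating by parts three
times when $|x-t|\ge1$, we obtain $|Z|\le CR^{-3/2}$ for all $x,t$. With
$f_k=\int_k^{k+1}|f|$, it follows that
\[
\int\phi\,|Kf|^2\,d\xi\le C\sum_{k,l}\frac{f_kf_l}{(1+|k-l|)^{3/2}}
\le C\sum_kf_k^2 .
\]
Since $d\lambda/d\xi$ is bounded on $\Omega$, this proves \eqref{amalgam}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{free} and \ref{periodic}]
We saw above that \eqref{log} implies $\sum v_k^2<\infty$. Cover the regular
points by countably many neighborhoods $\Omega$ from Lemma \ref{L2}, and
apply Theorem \ref{general} on each. This gives the asymptotics, and shows
that the band spectrum ($[0,\infty)$ if $U=0$) lies in an essential support
of $\rho_{\ac}$. Since $v_k\to0$, the perturbation is relatively form
compact. By Weyl's theorem the band spectrum is the essential spectrum of
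$H_{U+V}$, so $\rho_{\ac}$ vanishes outside it.
\end{proof}

\section*{Appendix: Singular potentials and $L^p$ potentials}

The same argument applies under conditions on the numbers $v_k$ alone. Case
(a) below contains the singular potentials treated in the appendix of
\cite{CK98}. Case (b) is due to Christ and Kiselev \cite{CK01b}, and
contains all $V\in L^p$ with $1\le p<2$.

\begin{theoremA}
In place of \eqref{log}, assume either that
\begin{enumerate}
\item[(a)] $\sum_kv_k^2\log^2(2+k)<\infty$, or that
\item[(b)] $\sum_kv_k^p<\infty$ for some $1\le p<2$.
\end{enumerate}
Then Theorems \ref{free} and \ref{periodic} remain true. So does Theorem
\ref{general}, provided that $K$ satisfies \eqref{amalgam} with $\Omega=S$.
\end{theoremA}

\begin{proof}
By Lemma \ref{L2} it is enough to treat Theorem \ref{general}. Repeat its
proof with $A_k=\int_k^{k+1}VG$. Now \eqref{bessel} holds with
$\sigma_k=Cv_k$, and $\|B_k-A_k\|\le C(\lambda)v_k^2$. Since \eqref{tri}
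forces $|\beta_k|\ge1$, we only need a factorization with
$\sum|\beta_k|^2v_k^2<\infty$. In case (a), Lemma \ref{fact} provides one.

In case (b) we use the dyadic splitting of a triangle into squares, as in
\cite{CK98}. Put $\mu_k=c(v_k^p+2^{-k})$, with $c$ chosen so that
$\sum_{k\ge1}\mu_k=1$. Let $t_n=\sum_{1\le k<n}\mu_k$ and
$s=\frac1p-\frac12>0$. Let $J$ run over the half-open dyadic subintervals of
$[0,1)$, with left and right halves $J_-$ and $J_+$, and set
\[
\alpha_n=\sum_{J:\ t_n\in J_+}|J|^{s}e_J,\qquad
\beta_k=\sum_{J:\ t_k\in J_-,\ |J|>\mu_k}|J|^{-s}e_J .
\]
If $k\ge n$, no $J$ has $t_k\in J_-$ and $t_n\in J_+$. If $k<n$, exactly one
does, namely the smallest one containing both points, and its length exceeds
$t_n-t_k\ge\mu_k$. So the inner products are as in \eqref{tri}. Each sum
contains at most one interval of each length, whence $|\alpha_n|\le C$ and
$|\beta_k|\le C\mu_k^{-s}$. Dividing $\alpha_n$ by $C$ and multiplying
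$\beta_k$ by $C$, we obtain a factorization with
\[
\sum_k|\beta_k|^2v_k^2\le C'\sum_k\mu_k^{2/p-2s}=C'\sum_k\mu_k<\infty .
\qedhere
\]
\end{proof}

\end{document}
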